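\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Hbar}{\overline{\mathbf H}}
\newcommand{\spl}{\operatorname{sp}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\nd}[2]{\langle #1;#2\rangle}
\renewcommand{\phi}{\varphi}

\title{The word problem for $\omega$-terms in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that equality of two $\omega$-terms in the free pro-aperiodic monoid can be tested in linear time by a randomized algorithm, and in time $O(n\log^4 n)$ by a deterministic one. The same bounds hold for $\kappa$-terms in the absolutely free profinite monoid and, more generally, in the free pro-$\Hbar$ monoid for every pseudovariety of groups $\mathbf H$. If the terms are given by circuits, each of these problems is $\mathsf P$-complete. The proofs rest on a condensation theorem, which removes the innermost powers from a term without losing information.
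\end{abstract}

\maketitle

\section*{Introduction}
Identities involving the idempotent power $x^\omega$ are a standard way of describing classes of finite monoids. The aperiodic monoids, for instance, are those that satisfy $x^\omega x=x^\omega$. The word problem for a pseudovariety asks whether two given $\omega$-terms, that is, terms built with multiplication and the $\omega$-power, agree in all of its members. When groups are present one also allows the power $\omega-1$ and speaks of $\kappa$-terms. A solution to this problem is one of the requirements in the notion of tameness of Almeida and Steinberg~\cite{AS}.

For aperiodic monoids, McCammond~\cite{Mc} solved the problem by means of normal forms, and Almeida, Costa and Zeitoun~\cite{ACZ} later found another proof of his theorem. Huschenbett and Kufleitner~\cite{HK} attached a countable labelled linear order $U_t$ to each $\omega$-term $t$, and showed that two terms are equal exactly when their orders are isomorphic. Van Gool and Steinberg proved that substitution preserves $\omega$-saturation and deduced that $U_t$ is countably saturated. This gave them the isomorphism criterion independently of normal forms~\cite[Theorem~7.2]{GS}. The isomorphism test of Bloom and \'Esik~\cite{BE}, in the compressed form due to Lohrey and Mathissen~\cite{LM}, then solves the word problem in polynomial time. We know of no better bound in the literature. Linear time is known for the much smaller class of $\mathcal R$-trivial monoids over a fixed alphabet~\cite{AZ}.

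Less is known in the presence of groups. Costa~\cite{Costa} proved that the word problem for $\kappa$-terms over all finite semigroups is decidable, a result that had been announced by Zhil'tsov. His algorithm computes canonical forms, and we are not aware of any polynomial bound for this problem.

In this paper we treat both cases at once, together with the intermediate pseudovarieties $\Hbar$ of finite monoids whose subgroups lie in a given pseudovariety of groups $\mathbf H$. No assumption is made on $\mathbf H$, not even decidability. Our main result (Theorem~\ref{thm:main}) is that equality over $\Hbar$ of two $\kappa$-terms of total size $n$ can be decided in time $O(n)$, with polynomially small probability of error. This is optimal up to a constant factor. Without randomness we obtain $O(n\log^4 n)$; we do not know whether deterministic linear time is possible. We also show that the problem is $\mathsf P$-complete when subterms may be shared (Theorem~\ref{thm:circuits}).

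The picture behind the proof comes from the saturated word $U_t$. Apart from its two ends, this word is a sum of blocks of order type $\mathbb Z$, each ultimately periodic in both directions. Delete the periodic blocks and regard each remaining block as a letter. What is left is described by a term with fewer powers. Our key algebraic result (Theorem~\ref{thm:cond}) is that this condensation loses no information over $\Hbar$, provided that each periodic stretch leaves behind an element of a suitable cyclic group. Repeating the condensation naively takes quadratic time, since every surviving power has to be updated in every round. We show that nested powers can be updated together, with boundedly many exceptions.

Several ingredients have predecessors. The decomposition into blocks is used in~\cite{BE,LM}, and our bridges are close to the crucial portions of~\cite{Mc,Costa}. Moving letters out of subterms before renaming them follows the recompression method of Je\.z~\cite{Jez}. The matrix test for equality in free groups is due to Lipton and Zalcstein~\cite{LZ}.

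\section*{Outline}
Section~\ref{sec:terms} introduces the expressions on which the algorithm works. In Section~\ref{sec:cond} we prove the condensation theorem, and in Section~\ref{sec:rounds} we turn it into an algorithm. Section~\ref{sec:sep} studies the effect of one round on a single power. This is used in Section~\ref{sec:wp} to obtain the time bounds. Section~\ref{sec:circuits} deals with circuits. The standard algorithmic tools that we use are stated in the Appendix as (A1)--(A5).

\section{Terms and expressions}\label{sec:terms}
\subsection{Basic definitions}
Fix a pseudovariety $\mathbf H$ of finite groups. If $\mathbf H$ is trivial, then $\Hbar$ consists of the finite aperiodic monoids; if $\mathbf H$ contains all finite groups, then $\Hbar$ consists of all finite monoids.

A \emph{$\kappa$-term} over a finite alphabet $A$ is built from letters by concatenation and the operations $t\mapsto t^{\omega+q}$, where $q\in\{-1,0,1\}$. It is an \emph{$\omega$-term} if only $q=0$ is used. In a finite monoid, $x^{\omega+q}$ denotes the eventual value of $x^{k!+q}$. The \emph{word problem} asks whether two terms take the same value under every assignment in every monoid of $\Hbar$. Adjoining an identity shows that semigroups give the same problem. We write $n$ for the total number of symbols in the two terms; the alphabet is part of the input. Running times refer to a random access machine with unit-cost arithmetic on words of $\Theta(\log n)$ bits, and one input symbol per word.

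Let $m$ be the least common multiple of the orders of the cyclic groups in $\mathbf H$, with $m=0$ if these orders are unbounded. Let $G=\langle\gamma\mid\gamma^m=1\rangle$. We need two facts. Every element of a group in $\mathbf H$ satisfies $x^m=1$, and every finite subset of $G$ maps injectively to some quotient of $G$ that lies in $\mathbf H$.

We work in the free product $M(A)=A^**G$, a cancellative monoid whose group of units is $G$. Each $w\in M(A)$ is uniquely a product $g_0a_1g_1\cdots a_kg_k$ with $a_i\in A$ and $g_i\in G$. We call $|w|=k$ its \emph{length}, and this string of $2k+1$ symbols its \emph{spelling} $\spl(w)$. \emph{Prefix} and \emph{suffix} mean left and right divisor in $M(A)$. Thus $u$ is a prefix of $w$ if and only if $|u|\le|w|$ and the spellings have the same first $2|u|$ symbols, and dually for suffixes.

The elements with $g_0=1$ form a free monoid on the set $X=AG$. Choose one word in each conjugacy class of primitive words over $X$, and call the chosen words \emph{periods}.

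\begin{lemma}\label{lem:root}
If $|w|\ge1$, then $w=uv$ and $vu=\delta^k$ for some $u,v\in M(A)$, some period $\delta$ and some $k\geq1$. If $|w|=1$, we can take $u$ to be a unit.
\end{lemma}
\begin{proof}
Write $w=gw_1$ with $g\in G$ and $w_1\in X^+$. Then $w_1g\in X^+$, so $w_1g=u_1v_1$ in $X^*$ with $v_1u_1$ a power of a period. We can take $u_1=1$ if $|w|=1$. Put $u=gu_1$ and $v=v_1g^{-1}$.
\end{proof}

\subsection{Expressions}
An \emph{expression} is a finite sequence of \emph{items}, each of which is one of the following:
\begin{itemize}
\item a letter or a unit;
\item a \emph{run} $\delta^{\omega+q}$, where $\delta$ is a period and $q\in\mathbb Z$;
\item a \emph{node} $\nd YZ$, where the \emph{body} $Y$ is an expression and the \emph{stream} $Z$ is a finite list of pairs $(z,e)$ with $z\in M(A)$, $|z|\le1$ and $e\in\{-2,-1,0\}$.
\end{itemize}
The elements $z$ are called \emph{separators}. For large $N$ we define $E[N]\in M(A)$ by multiplying out the items of $E$. A run contributes $\delta^{N+q}$, a node with empty stream contributes $Y[N]$, and
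\[
\nd Y{Z\,(z,e)}[N]=(yz)^{N+e}y,\qquad\text{where } y=\nd YZ[N].
\]
If $\phi$ is a homomorphism from $M(A)$ to a finite monoid, then $\phi(E[k!])$ is eventually constant, and we denote this value by $\phi(E)$. We write $E_1\approx E_2$ if $\phi(E_1)=\phi(E_2)$ for all homomorphisms $\phi$ to monoids in $\Hbar$. Unused letters do not affect this relation.

A $\kappa$-term becomes an expression when each $t^{\omega+q}$ is replaced by $\nd t{(1,q-1)}$. Since homomorphisms from $A^*$ extend to $M(A)$, the word problem is a special case of deciding $\approx$.

For $p,s\in M(A)$, let $sZp$ be obtained from $Z$ by replacing each separator $z$ by $szp$, ignoring for the moment the bound on its length. In each of the identities
\begin{equation}\label{eq:move}
\nd{\nd YZ}{Z'}=\nd Y{ZZ'},\qquad \nd{pYs}Z=p\,\nd Y{sZp}\,s,
\end{equation}
both sides have the same value for every large $N$. The first holds by definition. The second follows by induction on $Z$ from $(pysz)^k\,pys=p\,(yszp)^ky\,s$.

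\subsection{Local rules}
The next lemma is a variant of the familiar fact that sliding a window along a word creates no new groups.

\begin{lemma}\label{lem:local}
Let $S\in\Hbar$ and $\ell\geq1$, let $\Omega\subseteq X^\ell$ be finite, and let $\lambda\colon\Omega\to S$. For a word $W\in X^*$ whose factors of length $\ell$ lie in $\Omega$, let $\lambda(W)$ be the product of the values of $\lambda$ on the successive occurrences of these factors. There is a homomorphism $\phi$ from $M(A)$ to a monoid in $\Hbar$ such that $\phi(W)$ determines $\lambda(W)$ for all such $W$ of length greater than $\ell$.

Moreover, homomorphisms to monoids in $\Hbar$ separate the elements of $M(A)$.
\end{lemma}
\begin{proof}
Pass to a quotient of $G$ in $\mathbf H$ that separates the units occurring in $\Omega$. We may then assume that $G\in\mathbf H$, and extend $\lambda$ arbitrarily to $X^\ell$. Write elements of $M(A)$ as $w=gx_1\cdots x_k$ with $g\in G$ and $x_i\in X$. Put $\phi(w)=w$ if $k\le\ell$, and otherwise
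\[
\phi(w)=\bigl(gx_1\cdots x_\ell,\ \lambda(x_1\cdots x_{k-1}),\ x_{k-\ell+1}\cdots x_k\bigr).
\]
Multiplication by another element does not alter $x_1,\dots,x_{k-1}$, and each new window meets $w$ only in its first or last $\ell$ letters. Hence the kernel of $\phi$ is a congruence of finite index. The triples form an ideal in the quotient, with a product of the form
\[
(i,\sigma,j)(i',\sigma',j')=(i,\sigma Q(j,i')\sigma',j'),\qquad Q(j,i')\in S.
\]
On a subgroup of this ideal $i$ and $j$ are constant, and $(i,\sigma,j)\mapsto\sigma Q(j,i)$ embeds the subgroup in $S$. Every other subgroup lies in $G$. So the quotient is in $\Hbar$.

For the last statement, choose $\ell$ and the quotient of $G$ large enough for the two given elements.
\end{proof}

\section{Condensation}\label{sec:cond}
A \emph{bridge} is a triple $(\delta,w,\eta)$, where $\delta,\eta$ are periods and $w\in M(A)$. It is \emph{trivial} if $\delta=\eta$ and $w\in\delta^*$. It is \emph{reduced} if $\delta$ is not a prefix of any $w\eta^N$ and $\eta$ is not a suffix of $w$.

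\begin{lemma}\label{lem:bridge}
For every non-trivial bridge $(\delta,w,\eta)$ there are a unique reduced bridge $(\delta,c,\eta)$ and unique integers $i\ge0$ and $j$ such that
\begin{equation}\label{eq:bridge}
w\eta^N=\delta^i\,c\,\eta^{N+j}\qquad\text{for all large }N.
\end{equation}
Moreover, $i$ and $|j|$ are $O(|\delta|+|w|+|\eta|)$.
\end{lemma}
\begin{proof}
Suppose that $\delta^i$ is a prefix of some $w\eta^N$, with $i|\delta|>|w|+|\delta|+|\eta|$. Then $w\in X^*$, and the theorem of Fine and Wilf gives $w\eta\eta\cdots=\delta\delta\cdots$. So $\delta$ and $\eta$ are conjugate, hence equal, and $w\in\delta^*$ by primitivity. This is excluded.

There is therefore a largest $i$ such that $w\eta^{N_0}=\delta^iw'$ for some $N_0$ and $w'$, and we can take $N_0=|\delta|+|\eta|$. Write $w'=c\eta^k$ with $k$ maximal and put $j=k-N_0$. This proves existence and the bounds. In any solution of~\eqref{eq:bridge} with $(\delta,c,\eta)$ reduced, $i$ and $N+j$ are maximal in the same sense. This gives uniqueness.
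\end{proof}

We regard the reduced bridges as new letters, written $[\delta,c,\eta]$, and define
\[
\beta(\delta,w,\eta)=
\begin{cases}
\gamma^k&\text{if $\delta=\eta$ and $w=\delta^k$},\\
\gamma^i\,[\delta,c,\eta]\,\gamma^j&\text{otherwise, with $i,c,j$ as in~\eqref{eq:bridge}.}
\end{cases}
\]

Fix a letter $\#$. An expression $E$ is \emph{prepared} if its first and last items are the run $\#^\omega$, and every node contains a run at some depth. Read such an expression from left to right, entering bodies and ignoring streams. The product of the letters and units read between two consecutive runs is called a \emph{gap}. For a given node, let $p$ be the product of what we read in it before its first run, and $s$ the product of what we read in it after its last run. Let $\eta$ and $\delta$ be the periods of its first and last run, respectively. The \emph{map} of the node is
\begin{equation}\label{eq:map}
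f(z)=\beta(\delta,szp,\eta)\qquad(|z|\le1).
\end{equation}

Apply the second identity of~\eqref{eq:move} to all nodes, innermost first. This turns each separator $z$ into $szp$. It also collects each gap in one place, after the nodes that end between its two runs and before those that begin there. Now replace
\begin{itemize}
\item each run $\delta^{\omega+q}$ by $\gamma^q$,
\item each gap $w$, between runs with periods $\delta$ and $\eta$, by $\beta(\delta,w,\eta)$,
\item each separator $szp$ by $f(z)$.
\end{itemize}
The resulting expression $E'$ is the \emph{condensation} of $E$.

\begin{example}
Consider $\#^\omega(a^\omega b)^\omega a^\omega\#^\omega$ and $\#^\omega(a^\omega ba^\omega)^\omega\#^\omega$, with $a^\omega$ regarded as a run. Put $l=[\#,1,a]$, $d=[a,b,a]$ and $r=[a,1,\#]$. The condensations are $l\nd1{(d,-1)}dr$ and $l\nd d{(1,-1)}r$. Both evaluate to $ld^Nr$.
\end{example}

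\begin{theorem}\label{thm:cond}
For prepared expressions $E_1$ and $E_2$, we have $E_1\approx E_2$ if and only if $E_1'\approx E_2'$.
\end{theorem}
\begin{proof}
Let $E$ be either of the two expressions. By construction,
\begin{equation}\label{eq:unfold}
\begin{aligned}
E[N]&=\delta_0^{N+q_0}\,w_1\,\delta_1^{N+q_1}\cdots w_h\,\delta_h^{N+q_h},\\
E'[N]&=\gamma^{q_0}\,\beta(\delta_0,w_1,\delta_1)\,\gamma^{q_1}\cdots\beta(\delta_{h-1},w_h,\delta_h)\,\gamma^{q_h},
\end{aligned}
\end{equation}
where $\delta_0=\delta_h=\#$. Here $h$ depends on $N$, but the runs and bridges come from a fixed finite list. Let $P$ be the set of periods of the runs in $E_1$ and $E_2$, and let $B$ be the set of letters in $E_1'$ and $E_2'$.

Suppose first that $E_1'\approx E_2'$, and let $\phi\colon M(A)\to S\in\Hbar$. Put $e_\delta=\phi(\delta)^\omega$. We use $P\times P$ matrices over $S$ with a new zero adjoined. Let $\psi(\gamma)$ be the diagonal matrix with entries $\phi(\delta)^{\omega+1}$. For $[\delta,c,\eta]\in B$, let $\psi([\delta,c,\eta])$ have a single non-zero entry, $e_\delta\phi(c)e_\eta$, in position $(\delta,\eta)$. These matrices have at most one non-zero entry in each row, so they can be multiplied. They generate a finite monoid $T$, whose identity is the diagonal matrix with entries $e_\delta$. The non-diagonal elements of $T$ square to zero. Hence subgroups consist of diagonal matrices, and $T\in\Hbar$. Since $\psi(\gamma)$ is a unit of $T$ with $\psi(\gamma)^m=1$, we obtain a homomorphism $\psi\colon M(B)\to T$.

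By~\eqref{eq:bridge}, the non-zero entry in row $\delta$ of $\psi(\beta(\delta,w,\eta))$ is $e_\delta\phi(w)e_\eta$, and it lies in column $\eta$. This also holds for trivial bridges. By~\eqref{eq:unfold}, the $(\#,\#)$ entry of $\psi(E')$ is therefore $\phi(E)$. Thus $\phi(E_1)=\phi(E_2)$.

Conversely, suppose that $E_1\approx E_2$, and let $\psi\colon M(B)\to S\in\Hbar$. Let $\Xi\subseteq X^{\mathbb Z}$ consist of all translates of the words
\[
\cdots\delta\delta\delta\cdots\quad(\delta\in P),\qquad\cdots\delta\delta\,c\,\eta\eta\cdots\quad([\delta,c,\eta]\in B).
\]
These are words over $X$ because $\delta c\in X^*$.

Each point of $\Xi$ has only one such factorization. Indeed, its tails determine the periods and, by primitivity, the positions of their distant copies. A word of the second kind is then not of the first kind, since $\delta$ is not a prefix of any $c\eta^N$. Two factorizations of the second kind give $\delta^ic\eta^N=\delta^{i'}c'\eta^{N+j}$ for all large $N$. By Lemma~\ref{lem:bridge}, $i=i'$, $c=c'$ and $j=0$.

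We can now label the positions of each point. A position at which one of the displayed periods begins gets the label $\gamma$, except that the beginning of the first $\eta$ after $c$ gets $[\delta,c,\eta]\gamma$. All other positions get the label $1$. Any sequence of distinct points has a subsequence of translates of one word, in which $c$ moves to $+\infty$ or to $-\infty$ and the phase at position $0$ is constant. This subsequence converges to a periodic point of $\Xi$, and its labels at $0$ eventually agree with that of the limit. Hence $\Xi$ is compact and the label at $0$ is a continuous function. So there is a radius $\rho$ such that the label of any position depends only on the window of radius $\rho$ around it. Let $\Omega$ be the set of these windows, let $\lambda$ send a window to the image of its label under $\psi$, and take $\phi$ from Lemma~\ref{lem:local}.

In~\eqref{eq:unfold}, absorb the trivial bridges into the runs and rewrite the others by~\eqref{eq:bridge}. After renumbering, this gives
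\[
E[N]=\delta_0^{k_0}c_1\delta_1^{k_1}\cdots c_l\delta_l^{k_l},
\]
where $b_i=[\delta_{i-1},c_i,\delta_i]\in B$ and $k_i\ge N-O(1)$. The element $\gamma^{k_0}b_1\gamma^{k_1}\cdots b_l\gamma^{k_l}$ is obtained from $E'[N]$ by inserting factors $\gamma^N$. Let $N$ be a large factorial. Then $\psi(\gamma)^N=1$. Also, the $c_i$ are so far apart that each window of $\#^\rho E[N]\#^\rho$ occurs at the corresponding position of a word in $\Xi$. Therefore
\[
\lambda(\#^\rho E[N]\#^\rho)=\psi(\gamma^{k_0}b_1\gamma^{k_1}\cdots b_l\gamma^{k_l})=\psi(E').
\]
The left side is determined by $\phi(E[N])=\phi(E)$. Thus $\psi(E_1')=\psi(E_2')$.
\end{proof}

\section{The algorithm}\label{sec:rounds}
The algorithm starts with the expressions $E_1,E_2$ of the two terms. It performs the following \emph{round} as long as either of them contains a node. At the start of each round there are no runs and no empty streams.

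\smallskip
\emph{Step 1.} Visit the nodes, innermost first. If the body of the current node contains no node, let $y$ be its product and repeat the following.
\begin{itemize}
\item If the stream is empty, replace the node by $y$ and stop. Otherwise \emph{pop}, that is, remove, the first pair $(z,e)$ of the stream.
\item If $yz$ is a unit, replace $y$ by $(yz)^ey$.
\item If $yz$ is not a unit, write $yz=uv$ with $vu=\delta^k$ as in Lemma~\ref{lem:root}, replace the body by $u\,\delta^{\omega+k(e-1)}\,vy$, and stop.
\end{itemize}
Then choose a new letter $\#$ and put $\#^\omega$ at both ends of both expressions.

\emph{Step 2.} Replace both expressions by their condensations.

\emph{Step 3.} Wherever the body of a node is a single node, merge the two by the first identity of~\eqref{eq:move}. Then replace each node with empty stream by its body.
\smallskip

When no nodes remain, the algorithm compares $E_1$ and $E_2$ as products of letters and units. The \emph{size} of a round is the number of items at its start, counted at all depths. The contents of the streams are not counted.

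\begin{proposition}\label{prop:rounds}
The algorithm decides the word problem. There are at most $n$ rounds, and their sizes have sum $O(n)$. All units that occur are of the form $\gamma^i$ with $|i|=O(n^2)$.
\end{proposition}
\begin{proof}
The replacements in Step~1 preserve values in finite monoids, because units have finite order there and
\[
(yz)^{N+e}y=u\,\delta^{kN+k(e-1)}\,vy.
\]
Adding $\#^\omega$ does not affect whether $E_1\approx E_2$, since $\#$ can be sent to $1$. After Step~1 both expressions are prepared, so Theorem~\ref{thm:cond} applies to Step~2. Step~3 preserves values. The final comparison is correct by Lemma~\ref{lem:local}.

Every round pops a pair, and no pairs are created. So there are at most $n$ pops and at most $n$ rounds. Suppose that a round creates $h$ runs. All but four of them are due to distinct pops, so the numbers $h$ have sum at most $5n$. Step~2 leaves $h$ units, fewer than $3h$ items coming from gaps, and the nodes. Nodes that contained the same set of runs are merged in Step~3. These sets are non-empty and pairwise nested or disjoint, so fewer than $2h$ nodes remain. The next round thus has size at most $6h$.

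The units produced by Step~2 have exponents $O(n)$ by Lemma~\ref{lem:bridge}, whatever the exponents in the previous round were. The next round forms products of these units and makes substitutions $y\mapsto y^{e+1}z^e$. Since $|e+1|\le1$ and $|e|\le2$, the exponents remain $O(n^2)$.
\end{proof}

The streams themselves are too long to be updated entry by entry. For the term $(\cdots((a_1^\omega a_2)^\omega a_3)^\omega\cdots a_k)^\omega$, for example, $k-r$ separators survive round $r$.

\section{Separators}\label{sec:sep}
We represent the letters of each round by words, called their \emph{codes}. Let $\Gamma$ be the free group on the following symbols: the input letters, the letters $\#$, a symbol for each unit, and opening and closing brackets indexed by a period and an integer. An input letter, or a letter $\#$, is its own code.

For $b=[\delta,c,\eta]$, write $\spl(c)=x\mu x'$. Here $x$ is the longest common initial segment of $\spl(c)$ and $\spl(\delta)$, and $x'$ is the longest common final segment of the rest and $\spl(\eta)$. If $x$ and $x'$ have $k$ and $k'$ symbols, put
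\[
\code(b)=\mathtt{[}_{\delta,k}\ \bar\mu\ \mathtt{]}_{\eta,k'}\in\Gamma,
\]
where $\bar\mu$ is $\mu$ with each letter replaced by its code. Codes are well-bracketed positive words. By induction, $\code(b)$ determines $\delta,\eta,x,\mu,x'$, and so distinct letters of a round have distinct codes.

Let $f$ be the map~\eqref{eq:map} of a node. Let $D_f$ consist of the $(|s|+1)$th letter of $\delta\delta\cdots$ and the $(|p|+1)$th letter from the right of $\cdots\eta\eta$, units being ignored. We call $z$ \emph{exceptional for $f$} if it is a unit or if its letter lies in $D_f$. We call $f$ \emph{pure} if
\[
f(z)=\beta(\delta,\delta gzh,\delta)\qquad\text{with $|\delta|=1$ and $g,h\in G$}.
\]
If the body of a node is a unit at the start of a round and the node survives Step~1, then its map is pure. Indeed, in that case $y$ and $u$ are units, $s=vy=\delta u^{-1}y$ and $p=u$.

\begin{lemma}\label{lem:maps}
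Let $f$ be the map of a node.
\begin{enumerate}
\item There are units $g_f,h_f$ with the following property. For all units $g,h$ there are $L,R\in\Gamma$ such that, for every letter $b\notin D_f$,
\[
f(gbh)=g_f\,b'\,h_f\quad\text{with}\quad\code(b')=L\,\code(b)\,R.
\]
\item At most two arguments $z$ satisfy $f(z)\in G$. For each letter $b'$, at most six satisfy $f(z)\in Gb'G$.
\item If $f$ is pure, then it is injective, except that $f(1)=f(\delta)=1$ when $m=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $s=\delta^is'$ and $p=p'\eta^j$ with $i,j$ maximal, and put $c=s'gbhp'$. If $\delta$ were a prefix of some $c\eta^N$, then either it would be a prefix of $s'$, or $b$ would be its $(|s'|+1)$th letter. Both are excluded. Dually, $\eta$ is not a suffix of $c$. Hence $f(gbh)=\gamma^i[\delta,c,\eta]\gamma^j$. Since $b\notin D_f$, neither $x$ nor $x'$ reaches the displayed occurrence of $b$. So $x$ and $x'$ are independent of $b$, and the formula for the code follows.

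(2) Fix $|z|\in\{0,1\}$. If $f(z)\in G$, then $szp$ is a power of $\delta$ of known length, and this determines $z$. Suppose instead that $f(z)\in G[\delta,c,\eta]G$, so that $szp\eta^N=\delta^ic\eta^{N+j}$. Here $i$ determines $j$ by comparison of lengths, and hence determines $z$. There are three cases. If $i|\delta|\le|s|$, then $i$ is the largest exponent for which $\delta^i$ is a prefix of $s$. If $i|\delta|=|s|+1$, then again $i$ is known. If $i|\delta|>|s|+1$, then the first $2|sz|+1$ symbols of $\spl(szp\eta^N)$ are those of $\delta\delta\cdots$, and they determine $z$. So there are at most three arguments of each length.

(3) We have $f(z)=\gamma\,\beta(\delta,w,\delta)$ with $w=gzh$, and $|w|\le1=|\delta|$. If this bridge is trivial, then $w=\delta^k$ with $k\in\{0,1\}$. Suppose that it is not. If $\delta$ is a prefix of some $w\delta^N$, then $w=\delta g'$ for a unit $g'\ne1$, and $(\delta,g',\delta)$ is reduced. If not, then $i=0$ in~\eqref{eq:bridge}. In both cases $w=\delta^ic\,\delta^j$ with $i,j\in\{0,1\}$. When $\gamma\ne1$, exponents in $\{0,1\}$ can be read off from $f(z)$, so $f(z)$ determines $w$. When $m=1$, every $w\notin\{1,\delta\}$ gives the letter $[\delta,w,\delta]$.
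\end{proof}

From now on, a \emph{step} is a machine instruction, a dictionary operation with a key of $O(\log n)$ bits, or an operation in $\Gamma$. The operations in $\Gamma$ are forming a generator, a product or an inverse, and obtaining the \emph{identifier} of an element. Identifiers number the distinct elements in order of first appearance. Letters are compared through the identifiers of their codes. In each round we order $X$ by identifiers and exponents, take least rotations as periods, and number the periods by inserting them in a trie. By (A1), Step~1 then takes a number of steps linear in the size of the round and the number of pops, apart from the cost of the pops themselves.

\begin{lemma}\label{lem:constant}
After a preprocessing that is linear in the size of a round, each of the following can be computed in $O(1)$ steps, at any later time: the value of $\beta$ on a gap of that round; the value $f(z)$ for a map $f$ of that round and any given $z$; the set $D_f$; and the data $g_f,h_f,L,R$ of Lemma~\ref{lem:maps}(1).
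\end{lemma}
\begin{proof}
Form a text by listing the spellings of all gaps, and of $\delta^3$ for each run with period $\delta$. Its length is linear in the size of the round. Rename its symbols using the dictionary and preprocess it as in (A2). For each initial segment of the text, compute the element of $\Gamma$ obtained by replacing its letters by their codes. The corresponding element for any factor is a quotient of two of these. One scan of the expressions locates $s$ and $p$ for all nodes. Their spellings are factors of the text, up to one end symbol.

Let $w$ be a gap or an element $szp$. Then $\spl(w)$ consists of $O(1)$ \emph{pieces}, each a factor of the text or a single symbol. After its first symbol, the spelling of $\delta\delta\cdots$ has period $2|\delta|$. To find the first mismatch of a piece with this periodic string, at any phase, compare the first $2|\delta|$ symbols of the piece with $\spl(\delta^3)$. If they agree, compare the piece with its own shift by $2|\delta|$. To compare the two periodic strings given by $\delta$ and $\eta$, it suffices by Fine and Wilf to compare $2|\delta|+2|\eta|$ symbols, and for the longer period these form a piece. So in $O(1)$ steps we decide whether $(\delta,w,\eta)$ is trivial and, if it is not, we find $i$.

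If $i|\delta|\ge|w|$, then $c$ is a suffix of $\eta$ of length less than $|\eta|$, and $|c|$ and $j$ are found by division. Otherwise $w=\delta^ic\eta^j$ with $j\ge0$, and $j$ is found by a comparison from the right. In both cases the first unit of $c$ is computed from the unit at the cut, and $\spl(c)$ consists of $O(1)$ pieces. Two further comparisons give $x$ and $x'$, and hence the code. The remaining data are obtained in the same way from $s$ and $p$, following the proof of Lemma~\ref{lem:maps}(1).
\end{proof}

The segments $x$ and $x'$ were left out of the code in order to prevent exponential growth.

\begin{lemma}\label{lem:short}
At the start of any round, the codes of the letters occurring as items have total length $O(n)$. The words $L,R$ of Lemma~\ref{lem:maps}(1) have length $O(n)$, and applying a map to a separator increases the length of the code of its letter by $O(n)$. Here a unit is counted as having code length $0$.
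\end{lemma}
\begin{proof}
Consider a gap or an element $szp$, say $w$, between runs with periods $\delta$ and $\eta$. It begins with the element $vy$ written after the first run in Step~1, and it ends with the element $u$ written before the second. For $\#^\omega$ these are $1$. In the notation of Step~1 we have $vyzu=(vu)^2$, so $vy$ is a prefix of a power of $\delta$. Similarly, $u$ is a suffix of a power of $\eta$.

Let $c$ be as in~\eqref{eq:bridge}. The part of $c$ that comes from $vy$ is a prefix of a power of $\delta$. It is shorter than $\delta$ because $(\delta,c,\eta)$ is reduced, so its letters lie in $x$. Dually, the letters of $c$ that come from $u\eta^N$ lie in $x$ or in $x'$. Thus the letters of $\mu$ come from the argument $z$, if there is one, and from distinct items present at the start of the round. Different gaps use different items. Hence the total length in the first statement grows in each round by at most a constant times the size of the round. All three statements now follow from Proposition~\ref{prop:rounds}.
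\end{proof}

\section{The word problem for $\kappa$-terms}\label{sec:wp}
It remains to implement the three operations on streams: popping, applying a map and concatenating. By Proposition~\ref{prop:rounds}, there are $O(n)$ such operations.

Until its first pop, a stream is called \emph{dormant}, and we only record its history, as a list of ordered rooted trees. The leaves carry the original pairs. To apply a map, we put a new root, labelled by the map, above the trees in the list. To concatenate two dormant streams, we concatenate their lists.

\begin{lemma}\label{lem:dormant}
For such a tree with $k$ vertices, the current values of all its separators can be computed in $O(k)$ steps.
\end{lemma}
\begin{proof}
We may assume that the root is not a leaf. Write $f_\nu$ for the map at an inner vertex $\nu$, and $g_\nu,h_\nu$ for its units from Lemma~\ref{lem:maps}(1). A \emph{state} is a pair $(\nu,z)$, where $z$ is thought of as a value leaving $\nu$. If $\nu$ has parent $\pi$, the \emph{successor} of this state is $(\pi,f_\pi(z))$. The \emph{result} of a state is the value that it reaches at the root. We call $(\nu,z)$
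\begin{itemize}
\item \emph{standard} if $\nu$ is an inner vertex and $z=g_\nu bh_\nu$ for a letter $b$;
\item \emph{exceptional} if $\nu$ has a parent $\pi$ and $z$ is exceptional for $f_\pi$;
\item \emph{regular} if it is standard and not exceptional.
\end{itemize}
The \emph{initial} states are those given by the leaves, together with the at most two standard exceptional states at each inner vertex. We will compute the results of all initial states.

Only $O(k)$ irregular states can be reached from the initial ones. Indeed, by Lemma~\ref{lem:maps}(2), at most $2+6+6$ exceptional states at any vertex are successors. By Lemma~\ref{lem:maps}(1), a reachable state that is not standard either belongs to a leaf or is the successor of a reachable exceptional state.

To skip over regular states, we give each standard state a key. Put $L_\nu=R_\nu=1$ at the root. For an inner vertex $\nu$ with parent $\pi$, put $L_\nu=L_\pi L$ and $R_\nu=RR_\pi$, where $L,R$ are given by Lemma~\ref{lem:maps}(1) for $f_\pi$ and $g_\nu,h_\nu$. The \emph{key} of $(\nu,g_\nu bh_\nu)$ is $L_\nu\code(b)R_\nu$. Distinct standard states at one vertex have distinct keys. The successor of a regular state is standard and has the same key.

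Traverse the tree depth first, keeping a stack for each key in the dictionary. On entering $\nu$, compute the results of its initial states as described below. If $\nu$ is an inner vertex, then push each of these states, with its result, on the stack of its key. Remove them on leaving $\nu$.

To compute the result of an initial state, pass to successors until we meet the root, a state whose result is already recorded, or a regular state $\sigma$. In the last case, scan the stack for the key of $\sigma$ from the top. Skip the entries belonging to the vertices just passed; there is at most one for each. The next entry, if there is one, is the first exceptional state that $\sigma$ reaches, and so it supplies the result. If there is none, then $\sigma$ stays regular up to the root. Its result is then the standard value at the root whose letter has the key as its code. Finally, record the result for all irregular states passed.

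Each irregular state is passed at most once, and the scans cost no more than the walks that precede them. By Lemma~\ref{lem:constant}, the total is $O(k)$ steps.
\end{proof}

\begin{proposition}\label{prop:steps}
The algorithm can be carried out in $O(n)$ steps, using only elements of $\Gamma$ of length $n^{O(1)}$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:rounds} and Section~\ref{sec:sep}, only the streams remain to be considered. At the first pop from a stream, we evaluate it by Lemma~\ref{lem:dormant}. We apply the map of that round to the remaining entries one by one. From then on the stream is \emph{active}. The body of its node is a unit at the start of every later round, so all later maps applied to it are pure. In a concatenation $ZZ'$ from Step~3, the stream $Z'$ is dormant, since its node contained another node. If $Z$ is not dormant, we evaluate $Z'$ and insert its entries at the end. Each vertex of a tree is evaluated at most once, so all evaluations cost $O(n)$, and there are at most $n$ insertions.

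An active stream is a queue whose entries hold an exponent $e$ and a pointer to a \emph{cell}. Different cells represent different values. We also keep units $g,h$ and elements $L_0,R_0\in\Gamma$, all initially $1$. A cell with a value of the form $gbh$ is \emph{filed}: it stores only the key $L_0^{-1}\code(b)R_0^{-1}$, and is entered in the dictionary under that key. The other cells are \emph{loose}: they store their values, and are kept in a list and in the dictionary. In $O(1)$ steps we can read the value of a cell, or find or create the cell of a given value. This implements pops and insertions.

To apply a map $f$, take out all loose cells and the at most two filed cells whose letter lies in $D_f$. Compute $f$ on their values. Replace $(g,h,L_0,R_0)$ by $(g_f,h_f,LL_0,R_0R)$, with $L,R$ as in Lemma~\ref{lem:maps}(1). This updates all other cells at once. Then put back the cells that were taken out. By Lemma~\ref{lem:maps}(3) the values are still distinct, except that for $m=1$ the cells with old values $1$ and $\delta$ may collide. In that case we let the second forward to the first. A cell with value $1$ keeps this value and is never forwarded, so at most one forwarding pointer is ever followed.

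After a map is applied, only cells that were exceptional for it can be loose. A cell that is exceptional for a map was either inserted since the previous map, or is one of at most $14$ others, by Lemma~\ref{lem:maps}(2) for the previous map. So the total number of cells taken out is linear in the number of insertions and maps, which is $O(n)$.

Every letter that we use is a letter $\#$, an item, or the result of applying at most $n$ maps to an item or to a unit, up to multiplication by units. By Lemma~\ref{lem:short} its code has length $O(n^2)$. All other elements of $\Gamma$ that we use are products of $O(n)$ codes, symbols, words $L,R$, and inverses of these.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\mathbf H$ be any pseudovariety of finite groups and let $K>0$. The word problem for $\kappa$-terms over $\Hbar$ can be solved
\begin{enumerate}
\item in time $O(n)$ by a randomized algorithm that errs with probability at most $n^{-K}$;
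\item in time $O(n\log^4n)$ by a deterministic algorithm.
\end{enumerate}
In particular, this holds for $\omega$-terms over the finite aperiodic monoids and for $\kappa$-terms over all finite monoids.
\end{theorem}
\begin{proof}
We implement the steps of Proposition~\ref{prop:steps}.

(1) The matrices $U=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $V=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group of rank two. Sending the $i$th generator that appears to $U^iVU^{-i}$ therefore represents our elements of $\Gamma$ faithfully in $\mathrm{SL}_2(\mathbb Z)$. The exact computation is deterministic, and it involves $O(n)$ matrices whose entries have $n^{O(1)}$ bits. Hence only $n^{O(1)}$ primes make two distinct such matrices congruent.

Choose a random prime below $n^C$, where $C$ is a sufficiently large constant, and compute modulo this prime. Sampling finds a prime in polylogarithmic time, except with polynomially small probability. Identifiers are assigned through the dictionary, which we implement by (A3). With probability at least $1-n^{-K}$, the computation agrees with the exact one and takes time $O(n)$. If it fails or exceeds this bound, we stop and answer arbitrarily.

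(2) Use balanced search trees as dictionaries. Store the reduced word of each element of $\Gamma$, and that of its inverse, in the data structure (A4), and assign identifiers through the signatures. The amount of cancellation in a product is found by binary search, with $O(\log n)$ splits and equality tests. So each step takes time $O(\log^3n\log^*n)$.
\end{proof}

The bound in~(1) is optimal, since comparing two finite words with bounded error already requires reading $\Omega(n)$ symbols. By~\cite[Theorem~7.2]{GS}, the aperiodic case can be restated as follows.

\begin{corollary}
Given $\omega$-terms $t_1$ and $t_2$, isomorphism of the countably saturated words $U_{t_1}$ and $U_{t_2}$ can be decided within the bounds of Theorem~\ref{thm:main}.\qed
\end{corollary}

The algorithm depends on $\mathbf H$ only through $m$. Conversely, $\Hbar$ satisfies $x^\omega x^k=x^\omega$ exactly when $m$ divides $k$. This gives another consequence.

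\begin{corollary}
Two pseudovarieties of the form $\Hbar$ satisfy the same identities between $\kappa$-terms if and only if they have the same value of $m$.\qed
\end{corollary}

\section{Circuits}\label{sec:circuits}
A \emph{circuit} is a term in which subterms may be shared, so that it forms a directed acyclic graph of gates. Circuits can express, for example, the powers $t^k$ and $t^{\omega\pm k}$ with $k$ written in binary. In the aperiodic case, the upper bound below also follows from~\cite{HK,LM}. The lower bound adapts the usual simulation of Boolean gates by isomorphism problems~\cite{JKMT}.

\begin{theorem}\label{thm:circuits}
For every $\mathbf H$, the word problem over $\Hbar$ for $\kappa$-terms given by circuits is $\mathsf P$-complete under logarithmic space reductions. Hardness holds already for $\omega$-terms over two letters.
\end{theorem}
\begin{proof}
For the upper bound we allow gates of the forms $z$, $Y_1zY_2$ and $\nd Y{(z,e)}$, where $|z|\le1$ and $Y,Y_1,Y_2$ are earlier gates. Exponents of $\gamma$ are written in binary. We perform Steps~1 and~2 on the unfolded expressions, one gate at a time.

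If a gate contains no run after Step~1, we compute its value in $M(A)$. For any other gate we compute the data $p,s,\eta,\delta$, defined as for nodes, and a new gate for the condensation of the part from its first run to its last run. There are four cases.
\begin{itemize}
\item A node that creates a run has $p=u$ and $s=vy$, and its new gate is $\gamma^{k(e-1)}$.
\item Any other node inherits the data of its body $Y$, and its new gate is $\nd{Y'}{(f(z),e)}$.
\item If both factors of $Y_1zY_2$ contain runs, the new gate is $Y_1'\,\beta(\delta_1,s_1zp_2,\eta_2)\,Y_2'$, and the data are $p_1,s_2,\eta_1,\delta_2$.
\item If only one factor contains a run, we extend its $p$ or $s$ and reuse its new gate.
\end{itemize}
The runs $\#^\omega$ add $O(1)$ gates. Every other gate gives at most one new gate, and at least one node disappears. So a circuit of size $n$ needs at most $n$ rounds, each with $O(n)$ gates.

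Within a round, all words are obtained from letters and units by polynomially many concatenations and extractions of factors. They have length $2^{O(n)}$, so all exponents have $O(n)$ bits. We can therefore use (A5). The primitive root of $w\in X^+$ is found from the second occurrence of $w$ in $ww$. Conjugacy is tested by searching for one word in the square of the other, and we take the first root found in each conjugacy class as its period. The data in~\eqref{eq:bridge} are found by binary search with equality tests. Finally, we compare the reduced bridges in pairs and replace them by integer names. The last comparison is one more equality test. Thus the problem is in $\mathsf P$.

For the lower bound, let $\phi\colon A^*\to S\in\Hbar$ and let $\$$ be a new letter. Send a word $w_0\$w_1\cdots\$w_k$ with $w_i\in A^*$ to $\phi(w_0)$ if $k=0$, and otherwise to
\begin{equation}\label{eq:blocks}
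\bigl(\phi(w_0),\ \{\phi(w_1),\dots,\phi(w_{k-1})\},\ \phi(w_k)\bigr).
\end{equation}
The kernel of this function is a congruence, and the triples contain only trivial subgroups. So the quotient lies in $\Hbar$.

We reduce from the monotone circuit value problem, which is $\mathsf P$-complete~\cite{Gold}. To each Boolean gate we attach a pair of $\omega$-terms that are equivalent if and only if the gate is true. For the constants we take $(a,a)$ and $(a,aa)$. Suppose that the inputs of a gate carry the pairs $(x_1,y_1)$ and $(x_2,y_2)$. With new letters $\#$ and $\$$, put
\[
U=x_1\#x_2,\qquad V=y_1\#x_2,\qquad W=y_1\#y_2.
\]
By~\eqref{eq:blocks} for the letter $\#$, two of these terms are equivalent if and only if both of their components are. So the pair $(U,W)$ serves for a conjunction. For a disjunction we take
\[
\$\,(U\$)^\omega(V\$)^\omega(W\$)^\omega\qquad\text{and}\qquad\$\,(U\$)^\omega(W\$)^\omega.
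\]
These are equivalent if $U\approx V$ or $V\approx W$. Otherwise some $\phi$ satisfies $\phi(V)\notin\{\phi(U),\phi(W)\}$, and the sets in~\eqref{eq:blocks} differ. Each Boolean gate costs $O(1)$ new gates, and the construction can be done in logarithmic space.

To pass to two letters, replace the $i$th letter $a_i$ by $ba^ib$, for $i\geq1$. This preserves equivalence. To see that it also reflects equivalence, let $\psi$ be an assignment of the $a_i$ in $S\in\Hbar$, and let $\ell$ exceed the lengths of all the words $ba^ib$. Let $\lambda$ send a window to $\psi(a_i)$ if it begins with $ba^ib$, and to $1$ otherwise. If $\tilde w$ is the encoding of $w$, then $\lambda(\tilde wb^\ell)=\psi(w)$, so Lemma~\ref{lem:local} applies.
\end{proof}

\section*{Conclusion and further work}
Condensation gives one solution to the word problem for all the pseudovarieties $\Hbar$. It determines the randomized time complexity for terms, and the complexity class for circuits.

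Two questions remain open. The first is whether linear time can be achieved deterministically. Randomness enters our algorithm only through the dictionary and through the identifiers in $\Gamma$, and the latter seem to be the real obstacle. The second is whether the problem for terms, as opposed to circuits, can be solved in logarithmic space or in polylogarithmic parallel time. Our algorithm may need linearly many rounds, so this would require a further idea.

\appendix
\section{Algorithmic tools}
We have used the following published results.
\begin{enumerate}
\item[(A1)] The primitive root and the least rotation of a string of length $\ell$ over a linearly ordered alphabet can be found in time $O(\ell)$~\cite{Duval}.
\item[(A2)] A string of length $\ell$ over $\{1,\dots,\ell\}$ can be preprocessed in time $O(\ell)$ so that the length of the longest common initial, or final, segment of any two of its factors can be found in constant time~\cite{KSB,BF}.
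\item[(A3)] For each fixed $K$, a sequence of $O(n)$ insertions, deletions and searches with keys of $O(\log n)$ bits can be performed online in time $O(n)$, with probability at least $1-n^{-K}$~\cite{DM}.
\item[(A4)] A family of strings can be maintained deterministically under creation of one-symbol strings, concatenation and splitting, without destroying the arguments. Each string receives an integer signature, and two strings are equal if and only if their signatures are. If the number of operations and the lengths are $n^{O(1)}$, then signatures have $O(\log n)$ bits and each operation takes time $O(\log^2n\log^*n)$~\cite{MSU}.
\item[(A5)] Suppose that two strings are specified by a sequence of concatenations and extractions of factors, with positions written in binary. In polynomial time one can test them for equality and find the first occurrence of one in the other; see~\cite{Loh}.
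\end{enumerate}

\end{document}
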